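\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
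\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}

\title{On the Uniqueness of the Canonical Polyadic Decomposition of third-order tensors: conditions based on subspace covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deterministic conditions of Domanov and De Lathauwer for uniqueness of the Canonical Polyadic Decomposition (CPD) have been followed by two incomparable criteria, one due to Lovitz and Petrov and one due to Gubkin. For $n\times n\times n$ tensors, all of these conditions require fewer than $2n$ terms. We prove a deterministic condition that contains them all and passes this limit. It concerns the triples of subspaces modulo which the tensor vanishes, and its proof rests on matroid partition. Generic factor matrices satisfy the condition with $2n-4$ terms for every $n\geq3$, and with $3n-O(\sqrt n)$ terms for large $n$. The second bound persists when two factor matrices coincide. Hence a generic INDSCAL decomposition with $3n-O(\sqrt n)$ terms is unique even among decompositions without symmetry.
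\end{abstract}

\noindent\textbf{Key words.} Canonical Polyadic Decomposition, uniqueness, Kruskal's theorem, matroid partition, substitution method, INDSCAL

\smallskip
\noindent\textbf{AMS subject classifications.} 15A69, 15A23, 05B35

\section{Introduction}
\subsection{Problem statement}
Let $\F$ be $\mathbb R$ or $\CC$. Our notation follows \cite{PartII}. The rank of a matrix $\A$ is $r_\A$, and $k_\A$ is the largest $k$ for which any $k$ columns of $\A$ are linearly independent. The columns indexed by a set $S$ form the matrix $\A_S$. We write $\odot$ for the column-wise Kronecker product and $\omega(\vd)$ for the number of nonzero entries of $\vd$. Orthogonality and $V^\perp$ refer to the bilinear form $\vx^T\vy$.

A \emph{polyadic decomposition} (PD) of $\T\in\F^{I\times J\times K}$ is an identity
\begin{equation}\label{eq:PD}
\T=[\A,\B,\C]_R:=\sum_{r=1}^R\va_r\circ\vb_r\circ\vc_r,
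\end{equation}
where $\circ$ is the outer product and the nonzero vectors $\va_r,\vb_r,\vc_r$ are the columns of the \emph{factor matrices} $\A,\B,\C$.

\begin{definition}
The smallest possible $R$ in \eqref{eq:PD} is the \emph{rank} $r_\T$, and a PD with $r_\T$ terms is a \emph{CPD}. The CPD is \emph{unique} if all CPDs of $\T$ have the same terms up to order.
\end{definition}

We look for conditions on $\A,\B,\C$ under which \eqref{eq:PD} is the unique CPD of $\T$. A property holds \emph{generically} if the factor matrices that violate it form a set of Lebesgue measure zero. In the INDSCAL model \cite{CC} one has $\B=\A$, and the measure is taken on the pairs $(\A,\C)$.

\subsection{Literature overview}
\subsubsection{Deterministic conditions}
Kruskal \cite{Kruskal} proved uniqueness for $k_\A+k_\B+k_\C\geq2R+2$. Domanov and De Lathauwer \cite{PartI,PartII} introduced a chain of weaker conditions. The weakest one, $(\mathrm W_m)$, says that every $\vd\in\range(\C^T)$ with $\rank(\A\Diag(\vd)\B^T)<m$ has $\omega(\vd)<m$. Condition $(\mathrm U_m)$ asks the same of every $\vd\in\F^R$. Their main result is the following.

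\begin{theorem}[{\cite[Proposition 1.22]{PartII}}]\label{th:DD}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_\C+2$. Suppose that $(\mathrm W_m)$ holds, that $\A\odot\B$ has full column rank, and that
\begin{equation}\label{eq:DD}
\max\bigl(\min(k_\A,k_\B-1),\ \min(k_\A-1,k_\B)\bigr)+k_\C\geq R+1.
\end{equation}
Then $r_\T=R$ and the CPD of $\T$ is unique.
\end{theorem}

They also derived uniqueness from conditions $(\mathrm U_m)$ in two different modes \cite[Proposition 1.26]{PartII}. Further variants appear in \cite{SD,DD17}. Lovitz and Petrov replaced the $k$-ranks in Kruskal's theorem by ranks of submatrices.

\begin{theorem}[{\cite[Theorem 2]{LP}}]\label{th:LP}
Let $\T=[\A,\B,\C]_R$, and suppose that
\begin{equation}\label{eq:LP}
r_{\A_S}+r_{\B_S}+r_{\C_S}\geq2|S|+2\qquad\text{for all }S\subseteq\{1,\dots,R\}\text{ with }|S|\geq2.
\end{equation}
Then $r_\T=R$ and the CPD of $\T$ is unique.
\end{theorem}

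They asked whether the $(\mathrm U_m)$ condition in one mode, together with $k_\C\geq2$, is already sufficient \cite[Question 38]{LP}. Gubkin showed that it is, and noted that only $\vd\in\range(\C^T)$ is needed.

\begin{theorem}[\cite{Gubkin}]\label{th:G}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_\C+2$. Suppose that $k_\C\geq2$ and
\begin{equation}\tag{W}\label{eq:W}
\rank(\A\Diag(\vd)\B^T)\geq\min(\omega(\vd),m)\qquad\text{for all }\vd\in\range(\C^T).
\end{equation}
Then $r_\T=R$ and the CPD of $\T$ is unique.
\end{theorem}

Condition \eqref{eq:W} is the conjunction of $(\mathrm W_1),\dots,(\mathrm W_m)$. By \cite[Proposition 1.12]{PartII}, Theorem \ref{th:G} contains both Theorem \ref{th:DD} and \cite[Proposition 1.26]{PartII}. Neither of Theorems \ref{th:LP} and \ref{th:G} contains the other; the examples in \cite[\S5]{PartII} and \cite[Example 3.4]{PartII} separate them. Recent work gives algorithms and new proofs under Kruskal's condition \cite{BSS,BL} and under \eqref{eq:LP} \cite{Sivan}.

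For $n\times n\times n$ tensors, \eqref{eq:LP} forces $R\leq(3n-2)/2$. Theorem \ref{th:G} forces $m\leq n$, as one sees by taking $\vd$ without zero entries, and hence $R\leq2n-2$. The criterion of Kothari, Moitra and Wein \cite{KMW}, which uses Koszul--Young flattenings, reaches $(2-\varepsilon)n$ and also stays below $2n$. The Hessian criterion of \cite{COV} is of a different nature: it needs a separate certificate that $\T$ is a smooth point of a secant variety.

\subsubsection{Generic conditions}
For unconstrained factor matrices, algebraic geometry yields generic uniqueness for $R$ of order $n^2$ \cite{BCO,COV,MM}. These methods do not decide whether a given PD is unique. When applied to INDSCAL, they compare a decomposition only with other decompositions of the same symmetry. The generic INDSCAL bounds of \cite{DD15} come from $(\mathrm U_m)$, so they exclude unsymmetric decompositions as well. For $n\times n\times n$ tensors those bounds are $2n-\Theta(\sqrt n)$.

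\subsection{Results and organization}
\begin{definition}
A triple of subspaces $V_1\subseteq\F^I$, $V_2\subseteq\F^J$, $V_3\subseteq\F^K$ \emph{covers} a tensor $(t_{ijk})$ if
\[
\sum_{i,j,k}t_{ijk}u_iv_jw_k=0\qquad\text{for all }\mathbf u\in V_1^\perp,\ \mathbf v\in V_2^\perp,\ \vw\in V_3^\perp.
\]
The \emph{size} of the triple is $\dim V_1+\dim V_2+\dim V_3$. Given nonnegative integers $\pi=(\pi_1,\pi_2,\pi_3)$, the triple has \emph{type} $\pi$ if $\dim V_i\leq\pi_i$ for $i=1,2,3$.
\end{definition}

Equivalently, the tensor has image zero in $(\F^I/V_1)\otimes(\F^J/V_2)\otimes(\F^K/V_3)$. The tensors covered by a triple form a linear space. It contains $\va\circ\vb\circ\vc$ if and only if $\va\in V_1$, $\vb\in V_2$ or $\vc\in V_3$. Distributing the terms of a PD among the three modes therefore produces covers of size at most $R$ that cover each term separately. Our condition measures the extent to which $\T$ has other covers.

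\begin{definition}
An index $r$ of the PD \eqref{eq:PD} is \emph{exposed} if some triple of type $\pi$ and size at most $R$ covers $\T$ but not $\va_r\circ\vb_r\circ\vc_r$. The set of exposed indices is denoted by $\Lambda_\pi$.
\end{definition}

The main result is proved in \S\ref{sec:overall}, after the preparations of \S\ref{sec:split}.

\begin{theorem}\label{th:main}
Let $\T=[\A,\B,\C]_R$. Suppose that there is a $\pi$ such that, for every $S\subseteq\{1,\dots,R\}$ with $|S|\geq2$,
\begin{equation}\label{eq:main}
\min(\pi_1,r_{\A_S}-1)+\min(\pi_2,r_{\B_S}-1)+\min(\pi_3,r_{\C_S}-1)\ \geq\ |S|+\min(|S\cap\Lambda_\pi|,\,|S|-1).
\end{equation}
Then $r_\T=R$ and the CPD of $\T$ is unique.
\end{theorem}

Theorems \ref{th:LP} and \ref{th:G}, and with them Theorem \ref{th:DD}, correspond to two particular choices of $\pi$.

\begin{proposition}\label{pr:contains}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] The hypothesis of Theorem \ref{th:LP} implies \eqref{eq:main} for $\pi=(R,R,R)$.
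\item[\textup{(ii)}] The hypotheses of Theorem \ref{th:G} imply \eqref{eq:main} for $\pi=(R-r_\C+1,\,0,\,r_\C-1)$.
\end{itemize}
\end{proposition}

The gain comes from the other choices of $\pi$. The following special case suffices for our applications.

\begin{corollary}\label{cor:k}
Let $\T=[\A,\B,\C]_R$. Assume that
\begin{itemize}
\item[\textup{(i)}] $\pi_1+\pi_2+\pi_3=R$ and at least two of the $\pi_i$ are positive;
\item[\textup{(ii)}] $k_\A>\pi_1$, $k_\B>\pi_2$ and $k_\C>\pi_3$;
\item[\textup{(iii)}] $\Lambda_\pi=\emptyset$.
\end{itemize}
Then \eqref{eq:main} holds, so $r_\T=R$ and the CPD of $\T$ is unique. Given \textup{(ii)}, a sufficient condition for \textup{(iii)} is that
\begin{equation}\label{eq:WQL}
\rank\bigl(\A(\mathbf Q^T\B\odot\mathbf L^T\C)^T\bigr)\geq\min\bigl(\omega(\mathbf Q,\mathbf L),\,\pi_1+1\bigr)
\end{equation}
for all $\mathbf Q\in\F^{J\times(J-\pi_2)}$ and $\mathbf L\in\F^{K\times(K-\pi_3)}$ of full column rank. Here $\omega(\mathbf Q,\mathbf L)$ is the number of nonzero columns of $\mathbf Q^T\B\odot\mathbf L^T\C$.
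\end{corollary}

If $r_\C=K$, $\mathbf Q$ is square and $\mathbf L$ is a single column, then \eqref{eq:WQL} is \eqref{eq:W}. In \S\ref{sec:beyond} we show that a quotient of dimension two in two of the modes already improves on the earlier conditions.

\begin{proposition}\label{pr:two}
Let $I,J,K\geq3$, $R=I+K-4$ and $2J\geq R+2$. Then generic factor matrices satisfy \textup{(i)--(iii)} of Corollary \ref{cor:k} with $\pi=(I-2,0,K-2)$.
\end{proposition}

In \S\ref{sec:generic} we use all three modes and pass $2n$.

\begin{theorem}\label{th:three}
Let $1\leq p<\min(I,J,K)$, $\pi=(I-p,J-p,K-p)$ and $R=I+J+K-3p$. Conditions \textup{(i)--(iii)} of Corollary \ref{cor:k} hold
\begin{itemize}
\item[\textup{(a)}] for generic $(\A,\B,\C)$, if $p\geq\sqrt{2R}+\sqrt{R+p}$;
\item[\textup{(b)}] for generic $(\A,\C)$ and $\B=\A$, if $I=J>2p$ and
\[
p\geq\sqrt{2R}\,\Bigl(1+\frac{R}{I-2p}\Bigr)+\sqrt{R+p}.
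\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:cube}
Let $I=J=K=n$.
\begin{itemize}
\item[\textup{(a)}] If $n\geq20$ and $R=3n-3\lceil4.2\sqrt n\,\rceil$, then the hypothesis of Theorem \ref{th:main} holds generically.
\item[\textup{(b)}] If $n\geq5000$ and $R\leq3n-3\lceil14\sqrt n\,\rceil$, then a generic INDSCAL tensor $[\A,\A,\C]_R$ has rank $R$, and its CPD is unique among all decompositions, symmetric or not.
\end{itemize}
\end{corollary}

Part (a) measures the reach of the deterministic condition; generic uniqueness itself is known in that range. Part (b) is, to our knowledge, a new uniqueness statement. The leading constant $3$ is optimal for Theorem \ref{th:main}, since \eqref{eq:main} with $|S|=R$ gives $R\leq I+J+K-3$.

Two limitations should be noted. As with \eqref{eq:W}, determining $\Lambda_\pi$ means deciding the solvability of polynomial systems, and we do not give an efficient test. Also, we do not claim that Theorem \ref{th:main} contains the efficiently testable criterion of \cite{KMW}.

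Covers are the objects behind the substitution method for lower bounds on rank \cite{Pan}. Landsberg and Micha\l ek \cite{LM} studied them under the name of compressibility and determined the limits of that method. The plan of splitting a vanishing sum into vanishing subsums is due to Lovitz and Petrov \cite{LP}, and Lemma \ref{lem:split} is a refinement of the form of their splitting theorem that they use for uniqueness. A submodular function close to our $g$, without truncation, occurs in \cite{Sivan}. The new ingredient is the link between covers and the matroid of $g$, given in Lemma \ref{lem:sep}.

\section{Splitting of vanishing sums of rank-1 tensors}\label{sec:split}
We use two classical facts about matroids.

\begin{theorem}[Edmonds and Rota; see {\cite[\S11.1]{Oxley}}]\label{th:ER}
Let $g$ be an integer-valued, nondecreasing, submodular function on the subsets of a finite set $E$. The sets $B$ such that $|S|\leq g(S)$ for all nonempty $S\subseteq B$ are the independent sets of a matroid on $E$.
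\end{theorem}

\begin{theorem}[Matroid partition; \cite{EF}, {\cite[\S11.3]{Oxley}}]\label{th:EF}
Let $M_1,M_2,M_3$ be matroids on a finite set $B$, with rank functions $\rho_1,\rho_2,\rho_3$. If $\rho_1(S)+\rho_2(S)+\rho_3(S)\geq|S|$ for all $S\subseteq B$, then $B$ is a disjoint union of sets $D_1,D_2,D_3$ with $D_i$ independent in $M_i$.
\end{theorem}

\subsection{Separation by covers}
Fix $\pi$. Consider a finite family of nonzero tensors $t_e=\va_e\circ\vb_e\circ\vc_e$, $e\in E$, with repetitions allowed. For $S\subseteq E$, let $r_1(S),r_2(S),r_3(S)$ be the dimensions of the spans of the $\va_e$, the $\vb_e$ and the $\vc_e$ with $e\in S$. Put
\[
g(S)=\sum_{i=1}^3\min(\pi_i+1,\,r_i(S))-2.
\]
This function is nondecreasing and submodular, and it equals $1$ on singletons. We call the independent sets of the matroid from Theorem \ref{th:ER} \emph{sparse}. Below, $\rk$, $\cl$ and ``basis'' refer to this matroid, and $S+e$ stands for $S\cup\{e\}$. Note that $\rk S\leq g(S)$ for nonempty $S$. Enlarging the family does not change which subsets of $E$ are sparse.

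\begin{lemma}\label{lem:sep}
Let $F\subseteq E$ and $x\in E\setminus\cl F$. Then some triple of type $\pi$ and size at most $|F|$ covers every $t_e$ with $e\in F$, but not $t_x$.
\end{lemma}

\begin{proof}
Let $B$ be a basis of $F$. Then $B+x$ is sparse. Declare $D\subseteq B$ independent in $M_i$ if $|D|\leq\pi_i$ and $r_i(D+x)=|D|+1$. This is a truncated contraction of a linear matroid, with rank function $\rho_i(S)=\min(\pi_i,r_i(S+x)-1)$. For $S\subseteq B$ we have
\[
\rho_1(S)+\rho_2(S)+\rho_3(S)=g(S+x)-1\geq|S|.
\]
Take the partition $D_1,D_2,D_3$ from Theorem \ref{th:EF}, and set
\[
V_1=\spn\{\va_e:e\in D_1\},\qquad V_2=\spn\{\vb_e:e\in D_2\},\qquad V_3=\spn\{\vc_e:e\in D_3\}.
\]
This triple has type $\pi$ and size $|B|$. It covers $t_e$ for $e\in B$, and it does not cover $t_x$.

Suppose that it fails to cover $t_e$ for some $e\in F\setminus B$. Then $r_i(D_i+e)=|D_i|+1\leq\pi_i+1$ for each $i$. Hence every $S\subseteq B$ satisfies
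\[
g(S+e)\geq\sum_{i=1}^3(|S\cap D_i|+1)-2=|S|+1.
\]
So $B+e$ is sparse, which contradicts the maximality of $B$.
\end{proof}

\subsection{Vanishing subsums}
\begin{lemma}\label{lem:split}
Suppose that $\sum_{e\in E}t_e=0$. Then $E$ has a partition into nonempty sets $E_1,\dots,E_q$ with $\rk E=\sum_j\rk E_j$ such that, for every $j$,
\[
\sum_{e\in E_j}t_e=0\qquad\text{and}\qquad g(E_j)=\rk E_j\leq|E_j|-1.
\]
\end{lemma}

\begin{proof}
(i) \emph{The partition.} Fix a basis $B$ of $E$, and call a nonempty $S\subseteq B$ tight if $g(S)=|S|$. Singletons are tight. If $S$ and $S'$ are tight and intersect, then
\[
|S\cup S'|\leq g(S\cup S')\leq g(S)+g(S')-g(S\cap S')\leq|S\cup S'|,
\]
so their union is tight. Thus the maximal tight sets $B_1,\dots,B_q$ partition $B$.

For $e\in E\setminus B$ the set $B+e$ is not sparse, so $g(S+e)\leq|S|$ for some nonempty $S\subseteq B$. This $S$ is tight and $g(S+e)=g(S)$. It lies in some $B_j$, and submodularity gives $g(B_j+e)=g(B_j)$. Assign $e$ to one such $j$, and let $E_j$ consist of $B_j$ and the elements assigned to $j$. By submodularity again, $g(E_j)=g(B_j)=|B_j|$. Hence $B_j$ is a basis of $E_j$, $\rk E_j=g(E_j)$, and $\sum_j\rk E_j=\rk E$.

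(ii) \emph{An auxiliary family.} Suppose that a subsum does not vanish, say $t:=\sum_{e\in E_1}t_e\neq0$. Let $H_1,H_2,H_3$ be the spans of the $\va_e$, the $\vb_e$ and the $\vc_e$ with $e\in E_1$. Choose linear functionals $\varphi_i$ on $H_i$ with $(\varphi_1\otimes\varphi_2\otimes\varphi_3)(t)\neq0$. Choose $\va\in H_1$, $\vb\in H_2$, $\vc\in H_3$ outside their kernels. Put $n_i=\min(\pi_i,\dim H_i-1)$, so that
\[
|B_1|=g(E_1)=n_1+n_2+n_3+1.
\]
Take linearly independent vectors $\va^1,\dots,\va^{n_1}\in\ker\varphi_1$, and likewise $\vb^1,\dots,\vb^{n_2}\in\ker\varphi_2$ and $\vc^1,\dots,\vc^{n_3}\in\ker\varphi_3$. Adjoin to the family a new element $x$ with $t_x=\va\circ\vb\circ\vc$, and a set $N$ of $n_1+n_2+n_3$ new elements carrying the tensors
\[
\va^l\circ\vb\circ\vc,\qquad\va\circ\vb^l\circ\vc,\qquad\va\circ\vb\circ\vc^l.
\]
For $S\subseteq N$ we have $g(S+x)=|S|+1$. If $S$ is nonempty, then at least two of $\va,\vb,\vc$ occur as factors in $S$, so $g(S)\geq g(S+x)-1=|S|$. Thus $N+x$ is sparse.

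All new factors lie in the spaces $H_i$, so $g(E_1\cup N+x)=|B_1|=|N+x|$. Therefore $B_1$ and $N+x$ are both bases of $E_1\cup N+x$. It follows that $B$ is a basis of the enlarged family, and so is $(B\setminus B_1)\cup N+x$. Since $E\setminus E_1\subseteq\cl(B\setminus B_1)$, we obtain
\[
x\notin\cl\bigl((E\setminus E_1)\cup N\bigr).
\]

(iii) \emph{The subsums vanish.} By Lemma \ref{lem:sep}, some triple $(V_1,V_2,V_3)$ of type $\pi$ covers the tensors indexed by $(E\setminus E_1)\cup N$, while $\va\notin V_1$, $\vb\notin V_2$ and $\vc\notin V_3$. As it covers $\va^l\circ\vb\circ\vc$, we have $\va^l\in V_1$ for all $l$.

If $n_1=\pi_1$, then $V_1$ is the span of the $\va^l$. Otherwise the $\va^l$ span the hyperplane $\ker\varphi_1$ of $H_1$, and $V_1\cap H_1$ equals this hyperplane because it does not contain $\va$. In both cases $V_1\cap H_1\subseteq\ker\varphi_1$. So $\varphi_1$ extends to a functional on $\F^I$ that vanishes on $V_1$. Extend $\varphi_2$ and $\varphi_3$ in the same way.

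The product of the three extensions annihilates $t_e$ for all $e\notin E_1$, but not $t$. This contradicts $\sum_{e\in E}t_e=0$.

(iv) \emph{The rank bound.} Suppose that $E_j$ is sparse, and pick $x\in E_j$. Lemma \ref{lem:sep} gives a triple that covers all tensors of $E_j$ except $t_x$. This is impossible, because their sum is $-t_x$. Hence $\rk E_j\leq|E_j|-1$.
\end{proof}

\section{Overall CPD uniqueness}\label{sec:overall}
\begin{proof}[Proof of Theorem \ref{th:main}]
Consider any PD of $\T$ with at most $R$ terms. Form a family indexed by the disjoint union $E=X\cup Y$. Here $X=\{1,\dots,R\}$ carries the terms of \eqref{eq:PD}, and $Y$ carries the negatives of the terms of the second PD. The sum of the family is zero, and $|Y|\leq|X|$.

If $r\in X$ lies outside $\cl Y$, then Lemma \ref{lem:sep} gives a triple of type $\pi$ and size at most $R$ that covers every term of the second PD, but not the $r$-th term of \eqref{eq:PD}. This triple covers $\T$, so $r$ is exposed. Thus
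\begin{equation}\label{eq:closure}
X\setminus\Lambda_\pi\subseteq\cl Y.
\end{equation}

Take the partition of Lemma \ref{lem:split}, and write $X_j=X\cap E_j$ and $Y_j=Y\cap E_j$. Since $\rk E=\sum_j\rk E_j$, the matroid is the direct sum of its restrictions to the sets $E_j$. So \eqref{eq:closure} implies $X_j\setminus\Lambda_\pi\subseteq\cl Y_j$, and therefore $\rk E_j\leq|Y_j|+|X_j\cap\Lambda_\pi|$. We also have $\rk E_j\leq|Y_j|+|X_j|-1$.

Suppose that $|X_j|\geq2$, and put $\lambda_j=\min(|X_j\cap\Lambda_\pi|,|X_j|-1)$. The left-hand side of \eqref{eq:main} equals $g(S)-1$, so
\[
|X_j|+\lambda_j+1\leq g(X_j)\leq g(E_j)=\rk E_j\leq|Y_j|+\lambda_j.
\]
Hence $|Y_j|>|X_j|$. The same strict inequality holds if $X_j$ is empty. If $|X_j|=1$, then $|Y_j|\geq1$, since the sum over $E_j$ vanishes.

Because $|Y|\leq|X|$, we must have $|X_j|=|Y_j|=1$ for every $j$. The vanishing of the subsums now says that the two PDs have the same terms.
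\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:contains}]
(i) By \eqref{eq:LP}, the left-hand side of \eqref{eq:main} is at least $2|S|-1$. The right-hand side never exceeds this number.

(ii) Here $\pi=(m-1,0,r_\C-1)$. We first show that $\Lambda_\pi=\emptyset$. Let $(V_1,0,V_3)$ have type $\pi$ and cover $\T$, and let $\vc_r\notin V_3$. Choose $\vw\in V_3^\perp$ with $\vw^T\vc_r\neq0$, and put $\vd=\C^T\vw$. The columns of $\A\Diag(\vd)\B^T$ lie in $V_1$, so its rank is less than $m$. By \eqref{eq:W}, the rank equals $\omega(\vd)$. The column space is then the span of all $\va_s$ with $d_s\neq0$, and so $\va_r\in V_1$.

Now let $|S|\geq2$ and $\nu=|S|-r_{\C_S}$. Then $\nu\leq m-2$, and $\nu\leq|S|-2$ because $k_\C\geq2$. It suffices to prove $r_{\A_S}\geq\nu+2$, since the left-hand side of \eqref{eq:main} is then at least $(\nu+1)+(r_{\C_S}-1)=|S|$.

Choose $r_\C-r_{\C_S}$ columns of $\C$ that, together with $\C_S$, span $\range(\C)$. There is a vector $\vw$ orthogonal to these columns and to no column of $\C_S$. For $\vd=\C^T\vw$ we have $\omega(\vd)=|S|+h$, where
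\[
0\leq h\leq R-|S|-(r_\C-r_{\C_S})=m-2-\nu.
\]
By \eqref{eq:W},
\[
r_{\A_S}+h\geq\rank(\A\Diag(\vd)\B^T)\geq\min(|S|+h,m).
\]
Thus $r_{\A_S}\geq\min(|S|,m-h)\geq\nu+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k}]
By (ii), the left-hand side of \eqref{eq:main} is at least $\sum_i\min(\pi_i,|S|-1)$. If all $\pi_i<|S|-1$, this sum is $R\geq|S|$. Otherwise one summand is $|S|-1$, and by (i) another is at least $1$. Together with (iii) this gives \eqref{eq:main}.

Next assume \eqref{eq:WQL}. Let a triple of type $\pi$ cover $\T$, and let $\vb_r\notin V_2$ and $\vc_r\notin V_3$. Since $\pi_2<J$ and $\pi_3<K$, we can enlarge $V_2$ and $V_3$ to dimensions $\pi_2$ and $\pi_3$ while keeping these properties. Let the columns of $\mathbf Q$ and $\mathbf L$ be bases of $V_2^\perp$ and $V_3^\perp$. The matrix in \eqref{eq:WQL} is a sum of $\omega(\mathbf Q,\mathbf L)$ matrices of rank one, and its columns lie in $V_1$. Its rank is at most $\pi_1$, so it equals $\omega(\mathbf Q,\mathbf L)$. As in the previous proof, $\va_r\in V_1$.
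\end{proof}

\section{Uniqueness beyond (W)}\label{sec:beyond}
In this section and the next, dimensions are those of complex constructible sets. Let $\mathcal P$ be the complex vector space of triples $(\A,\B,\C)$, or of pairs $(\A,\C)$ in the case $\B=\A$. Call a point of $\mathcal P$ \emph{bad} for a triple of subspaces if that triple covers $[\A,\B,\C]_R$ but fails to cover some term.

\begin{lemma}\label{lem:count}
Let $\pi_1<I$, $\pi_2<J$ and $\pi_3<K$. Divide the complex triples with $\dim V_i=\pi_i$ into finitely many constructible families. Suppose that, for each triple, the codimension of its bad set in $\mathcal P$ exceeds the dimension of its family. Then $\Lambda_\pi=\emptyset$ generically, both for $\F=\CC$ and for $\F=\mathbb R$.
\end{lemma}

\begin{proof}
The pairs formed by a triple and one of its bad points make up a constructible set of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ lies in a proper algebraic subset. This subset has measure zero, and so does its set of real points.

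If an index is exposed, complexify the triple that exposes it when $\F=\mathbb R$. Then enlarge the subspaces to dimensions $\pi_i$, still avoiding the three factors of that term. This shows that the factor matrices belong to the projection above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
Conditions (i) and (ii) of Corollary \ref{cor:k} clearly hold generically. The triples $(V_1,0,V_3)$, with $V_1$ and $V_3$ of codimension $2$, form a family of dimension $2(I-2)+2(K-2)=2R$. Fix one of them, and let $\vx_r,\vz_r\in\CC^2$ be the images of $\va_r,\vc_r$ in the quotients.

At a bad point, the set $S$ of indices with $\vx_r\neq\mathbf 0$ and $\vz_r\neq\mathbf 0$ has some size $s\geq1$. Fix $S$. Each index outside $S$ contributes $2$ to the codimension. By Lemma \ref{lem:count}, it remains to show that the indices in $S$ contribute more than $2s$.

Let $\rho$ be the dimension of the span $L$ of the matrices $\vx_r\vz_r^T$, $r\in S$. The equation $\sum_{r\in S}\vx_r\circ\vb_r\circ\vz_r=0$ imposes $J\rho$ independent linear conditions on the $\vb_r$. To these we add the conditions on the pairs $(\vx_r,\vz_r)$, using $2J\geq s+2$ and $J\geq3$.
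\begin{itemize}
\item If $\rho=4$, the contribution is at least $4J>2s$.
\item If $\rho=3$, three pairs determine $L$, and each other pair lies on a hypersurface. The contribution is at least $(s-3)+3J>2s$.
\item If $\rho=2$, there are two possibilities. If all $\vx_r$ are proportional, or all $\vz_r$ are, the contribution is at least $(s-1)+2J>2s$. Otherwise $L$ contains only two matrices of rank one up to scaling, and the contribution is at least $2(s-2)+2J>2s$.
\item If $\rho=1$, the contribution is at least $2(s-1)+J>2s$.\qedhere
\end{itemize}
\end{proof}

\begin{example}\label{ex:11}
Let $\F=\CC$, $I=J=K=n\geq11$ and $R=2n-4$, and take generic factor matrices. By Proposition \ref{pr:two}, Theorem \ref{th:main} applies. Condition \eqref{eq:LP} fails, because $3n<2R+2$.

Condition \eqref{eq:W} fails as well. Here $m=n-2$, and the $n\times n$ matrices of rank at most $n-3$ have codimension $9$. So the vectors $\vw$ with $\rank(\A\Diag(\C^T\vw)\B^T)\leq n-3$ form a set of dimension at least $n-9\geq2$. Under \eqref{eq:W}, each of them would be orthogonal to at least $n-1$ columns of $\C$. Since $k_\C=n$, such vectors lie on finitely many lines, a contradiction.

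The same argument applies in the other two modes. Thus Theorem \ref{th:main} is strictly stronger than Theorems \ref{th:DD}--\ref{th:G} taken together, already for $11\times11\times11$ tensors of rank $18$.
\end{example}

\section{Generic uniqueness}\label{sec:generic}
\subsection{The dimension of a set of vanishing sums}
Making one term vanish in a $p\times p\times p$ quotient costs $p$ conditions. The next lemma shows that, for $p$ large enough, cancellation among nonzero terms costs more than $p$ conditions per term. The subspace $H$ is there to handle the case $\B=\A$.

\begin{lemma}\label{lem:dim}
Let $1\leq s\leq R$. Let $H\subseteq\CC^p\times\CC^p$ be a subspace of codimension $\delta$ that projects onto both factors. Let $Z\subseteq(H\times\CC^p)^s$ consist of the tuples $((\vx_r,\vy_r),\vz_r)_{r=1}^s$ in which all vectors are nonzero and $\sum_r\vx_r\circ\vy_r\circ\vz_r=0$. Then
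\begin{itemize}
\item[\textup{(a)}] $\codim Z>sp-R\sqrt{2R}$;
\item[\textup{(b)}] $\codim Z>sp$, provided that $\delta\leq p-\sqrt{2R}-\sqrt{R+p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) \emph{Stratification.} Given pairs $(\vx_r,\vy_r)\in H$ of nonzero vectors, let $L$ be the span of the matrices $\vx_r\vy_r^T$, and let $\rho=\dim L$. Put
\[
G(L)=\{(\vx,\vy)\in H:\ \vx\neq\mathbf 0,\ \vy\neq\mathbf 0,\ \vx\vy^T\in L\}.
\]
Define the integer $k$ by $\codim_HG(L)=p-k$, that is, $\dim G(L)=p-\delta+k$. The tuples of pairs fall into finitely many constructible sets $Y_{\rho,k}\subseteq H^s$.

Over a point of $Y_{\rho,k}$, the equation defining $Z$ is a linear system of rank $p\rho$ in the $\vz_r$. It has a nonzero solution only if $\rho<s$. So we must bound $p\rho+\codim Y_{\rho,k}$ from below for $\rho<s$.

Some $\rho$ of the pairs determine $L$, and the remaining pairs lie in $G(L)$. Hence
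\begin{equation}\label{eq:basic}
p\rho+\codim Y_{\rho,k}\geq p\rho+(s-\rho)(p-k)=sp-(s-\rho)k.
\end{equation}
This settles both claims when $k<0$. Assume from now on that $k\geq0$.

(ii) \emph{One projection of $G(L)$ is small.} Let $G$ be an irreducible component of $G(L)$ of dimension $p-\delta+k$. It is invariant under scaling. Let $d\geq1$ be the smaller of the dimensions of its two projections to $\CC^p$. By symmetry we may assume that $d$ belongs to the projection $(\vx,\vy)\mapsto\vx$.

At a general point of $G$, both maps $G\to\mathbb P^{p-1}$ have differentials of rank at least $d-1$. So $G$ contains an analytic germ, with coordinates $\tau=(\tau_1,\dots,\tau_{d-1})$, on which both maps are immersions. Suitable linear combinations of the entries of $\vx(\tau)$ then have the form
\[
\xi_0=1+O(|\tau|),\qquad\xi_i=\tau_i+O(|\tau|^2)\quad(1\leq i\leq d-1).
\]
The entries of $\vy(\tau)$ give functions $\eta_0,\dots,\eta_{d-1}$ of the same form. The products $\xi_i\eta_l$ with $0\leq i\leq l\leq d-1$ have distinct monomials as their lowest-order terms, so they are linearly independent. Each is a linear functional of $\vx(\tau)\vy(\tau)^T\in L$. Therefore $d(d+1)/2\leq\rho<R$, and
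\begin{equation}\label{eq:d}
d<\sqrt{2R}.
\end{equation}

Every nonempty fibre of $G$ over a vector $\vx$ has dimension at least $p-\delta+k-d$. It lies in a fibre of $H\to\CC^p$, which has dimension $p-\delta$. Thus $k\leq d$. With \eqref{eq:basic} and \eqref{eq:d}, this proves (a).

(iii) \emph{A cheaper description of $L$.} Assume the hypothesis of (b). Put $f=\lceil\sqrt{R+p}\,\rceil$ and $j=\max(k,1)$, so that $j\leq d$. By \eqref{eq:d}, the fibres just considered have dimension at least $f$.

The projection of $G$ contains linearly independent vectors $\vx^1,\dots,\vx^j$. For each $i$, the linear space $\{\vy:\vx^i\vy^T\in L\}$ contains a fibre of $G$, and hence a subspace $N_i$ of dimension $f$. So $L$ contains the $jf$-dimensional space
\[
L_0=\bigoplus_{i=1}^j\{\vx^i\vy^T:\ \vy\in N_i\}.
\]
The spaces of this form, together with their transposes, make up a family of dimension at most $j(p-1+f(p-f))$.

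Now $L$ is spanned by $L_0$ and $\rho-jf$ of the matrices $\vx_r\vy_r^T$. Every point of $Y_{\rho,k}$ can therefore be obtained as follows. Choose $L_0$, then choose $\rho-jf$ pairs in $H$, which fixes $L$, and then choose the other $s-\rho+jf$ pairs in $G(L)$. This gives
\begin{align*}
\codim Y_{\rho,k}&\geq(s-\rho+jf)(p-k)-j\bigl(p-1+f(p-f)\bigr)\\
&=(s-\rho)p+j(f^2-p+1)-k(s-\rho+jf)\\
&\geq(s-\rho)p+j(f^2-p+1-s)\ >\ (s-\rho)p.
\end{align*}
Here we used $0\leq k\leq j$, $jf\leq\rho$ and $f^2\geq s+p$. Adding $p\rho$ proves (b).
\end{proof}

\subsection{Unconstrained CPD and INDSCAL}
\begin{proof}[Proof of Theorem \ref{th:three}]
All $\pi_i$ are positive and their sum is $R$. Generically $k_\A=\min(I,R)>\pi_1$, and similarly for $\B$ and $\C$. It remains to verify the hypothesis of Lemma \ref{lem:count}.

The triples of subspaces of codimension $p$ form a variety of dimension $p(\pi_1+\pi_2+\pi_3)=Rp$. Fix one of them, and let $\vx_r,\vy_r,\vz_r\in\CC^p$ be the images of $\va_r,\vb_r,\vc_r$ in the three quotients. This defines a linear surjection $\mathcal P\to(H\times\CC^p)^R$. In case (a), $H=\CC^p\times\CC^p$ and $\delta=0$. In case (b), $H$ is the image of $\CC^I$ in $\CC^I/V_1\times\CC^I/V_2$. It projects onto both factors and has codimension $\delta=\dim(V_1^\perp\cap V_2^\perp)$.

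At a bad point, the terms that are not covered form a set of some size $s\geq1$, and their images define a point of the set $Z$ in Lemma \ref{lem:dim}. Each of the other $R-s$ terms has $\vx_r=\mathbf 0$, $\vy_r=\mathbf 0$ or $\vz_r=\mathbf 0$, which is a condition of codimension $p$. So the bad set always has codimension greater than $Rp-R\sqrt{2R}$. Its codimension is greater than $Rp$ if
\[
\delta\leq\delta_0:=p-\sqrt{2R}-\sqrt{R+p}.
\]
In case (a) we have $\delta=0\leq\delta_0$, and the proof is complete.

In case (b), divide the triples into families according to $\delta$. The families with $\delta\leq\delta_0$ have dimension at most $Rp$, as required. To count the others, choose first $V_1^\perp\cap V_2^\perp$, then $V_1^\perp$ and $V_2^\perp$, and then $V_3$. The resulting dimension is
\[
\delta(I-\delta)+2(p-\delta)(I-p)+p(K-p)=Rp-\delta(I-2p+\delta).
\]
By hypothesis, $\delta_0(I-2p)\geq R\sqrt{2R}$. So for $\delta>\delta_0$ this dimension is less than $Rp-R\sqrt{2R}$, and Lemma \ref{lem:count} applies.
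\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
For $R=3n-3p$ we have $\sqrt{2R}\leq\sqrt{6n}$ and $\sqrt{R+p}\leq\sqrt{3n}$.

(a) Take $p=\lceil4.2\sqrt n\,\rceil$. Then $p<n$ for $n\geq20$. Since $\sqrt6+\sqrt3<4.2$, Theorem \ref{th:three}(a) applies.

(b) Take $p=\lceil14\sqrt n\,\rceil$. For $n\geq5000$ we have $5p\leq n$, and hence $R/(n-2p)\leq4$. Since $5\sqrt6+\sqrt3<14$, Theorem \ref{th:three}(b) and Corollary \ref{cor:k} give the claim for $R=3n-3p$. Any subsum of a unique CPD is again a unique CPD. The claim for smaller $R$ thus follows by deleting terms and applying Fubini's theorem.
\end{proof}

\subsection{Examples}
The table concerns $n\times n\times n$ tensors with generic complex factor matrices. The two middle columns are upper bounds on the number of terms for which the earlier conditions can hold. The last column gives a number of terms for which Theorem \ref{th:main} does apply.

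\begin{center}
\begin{tabular}{|r|c|c|l|}
\hline
$n$ & Theorem \ref{th:LP} & Theorem \ref{th:G} & Theorem \ref{th:main}\\
\hline
$11$ & $\leq15$ & $\leq17$ & $18$ \ (Proposition \ref{pr:two})\\
$120$ & $\leq179$ & $\leq238$ & $243$ \ (Theorem \ref{th:three}(a), $p=39$)\\
$1000$ & $\leq1499$ & $\leq1998$ & $2625$ \ (Theorem \ref{th:three}(a), $p=125$)\\
\hline
\end{tabular}
\end{center}

The entry $17$ follows from the argument of Example \ref{ex:11}, which for $n=11$ also excludes $R=19$ and $R=20$. For INDSCAL with $n=10^4$, Corollary \ref{cor:cube}(b) gives uniqueness among all decompositions up to $R=25800$, whereas \eqref{eq:W} cannot hold beyond $R=19998$.

\section{Conclusion}
A single inequality, \eqref{eq:main}, contains the deterministic uniqueness conditions of Kruskal, of Domanov and De Lathauwer \cite{PartII}, of Lovitz and Petrov, and of Gubkin. For $n\times n\times n$ tensors it extends their range from fewer than $2n$ terms to $3n-O(\sqrt n)$ terms, and it does so for INDSCAL as well. Lemmas \ref{lem:sep} and \ref{lem:split} and the proof of Theorem \ref{th:main} are valid over any field.

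Two questions remain open. The first is whether $\Lambda_\pi=\emptyset$ can be certified in polynomial time for generic factor matrices with $R>2n$. The second is whether Theorem \ref{th:three} has an analogue for $\A=\B=\C$.

\end{document}
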